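\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{subclaim}{Subclaim}[claim]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{uremark}{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Col}{Col}
\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\cat}{{}^\frown}
\newcommand*{\axiomfont}[1]{\textsf{\textup{#1}}}
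\newcommand{\zfc}{\axiomfont{ZFC}}
\newcommand{\gch}{\axiomfont{GCH}}
\newcommand{\pfa}{\axiomfont{PFA}}
\newcommand{\stp}{\axiomfont{STP}}
\newcommand{\dsl}{\diamondsuit^{\mathrm{sl}}_\kappa}
\newcommand{\levy}{\Col(\kappa,{<}\theta)}
\newcommand*{\sq}[1]{\mathrel{\le^{#1}}}
\newcommand*{\sqc}[1]{\mathrel{\subseteq^{#1}}}

\title[Linear orders and inclusion modulo nonstationary]{Embeddability of linear orders and\\ inclusion modulo nonstationary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Laver, embeddability of countable linear orders is a well-quasi-order, so it is far from universal among analytic quasi-orders.
Motto Ros asked whether embeddability of linear orders of uncountable size $\kappa$ is universal, first for weakly compact $\kappa$ and then in general. We answer both questions.

\medskip

\textbf{Theorem.} Let $\kappa=\kappa^{<\kappa}$ be uncountable. If $\kappa$ is weakly compact, then embeddability of dense linear orders of size $\kappa$ is a complete analytic quasi-order.
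If there is a $\kappa$-Aronszajn tree, then embeddability of linear orders of size $\kappa$ is not complete once an inaccessible cardinal has been L\'evy-collapsed to become $\kappa^+$.

\medskip

In the L\'evy extension, completeness of this relation and completeness of inclusion modulo nonstationary are both equivalent to a tree property of $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

For linear orders $K$ and $L$, write $K\sqsubseteq L$ iff there is a strictly increasing map from $K$ to $L$, and write $K\equiv L$ iff $K\sqsubseteq L\sqsubseteq K$.
Laver \cite{Lav71} proved that $\sqsubseteq$ well-quasi-orders the countable linear orders.
In contrast, Louveau and Rosendal \cite{LR05} proved that every analytic quasi-order is Borel reducible to embeddability of countable graphs.
This paper is about the same comparison at an uncountable cardinal.

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.
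For $|X|=\kappa$, a basic open subset of $\kappa^X$ or $2^X$ prescribes fewer than $\kappa$ coordinates.
The \emph{Borel} sets are generated from the open sets by complements and unions of size $\kappa$, and the \emph{analytic} sets are the projections of closed sets.
Linear orders with universe $\kappa$ are regarded as points of $2^{\kappa\times\kappa}$.
A map $f$ \emph{reduces} a relation $Q$ to a relation $R$ iff $x\mathrel{Q}y\iff f(x)\mathrel{R}f(y)$ for all $x,y$.
It is \emph{$1$-Lipschitz} iff $f(x)\restriction\alpha$ depends only on $x\restriction\alpha$, for all $\alpha<\kappa$.
An analytic quasi-order is \emph{complete} iff every analytic quasi-order over $\kappa^\kappa$ has a Borel reduction to it.

For graphs, the classical theorem generalizes. Their embeddability relation is complete for weakly compact $\kappa$ by Motto Ros \cite{Mot13}, and for all $\kappa$ by Calderoni, Mildenberger and Motto Ros \cite{CMM20}.
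Laver's theorem does not generalize, since Baumgartner \cite{Bau76} showed how to code stationary sets into linear orders. This brings in the following relations.

\begin{defn}
For a stationary $S\s\kappa$ and $x,y\in\kappa^\kappa$, let $x\sq Sy$ iff the set $\{\delta\in S\mid x(\delta)>y(\delta)\}$ is nonstationary.
\emph{Inclusion modulo nonstationary}, $\sqc S$, is the restriction of $\sq S$ to $2^\kappa$.
\end{defn}

Motto Ros asked whether embeddability of dense linear orders is complete when $\kappa$ is weakly compact, and what happens at other regular cardinals \cite[Question~11.3]{Mot13}. The problem is restated as \cite[Question~3.49]{KLLS16}.
Hyttinen, Kulikov and Moreno \cite{HKM20} gave a positive answer under $V=L$, unless $\kappa$ is the successor of a cardinal of countable cofinality. They did so by proving that $\sqc{\kappa\cap\cof(\omega)}$ is complete and reducing it to embeddability.
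They also treated weakly ineffable cardinals without assuming $V=L$, and left open the case of a general weakly compact cardinal.
Fernandes, Moreno and Rinot \cite{FMR20} then derived the completeness of $\sqc S$ from a diamond principle that follows from condensation and can be forced.

Our first result answers the first half of the question. It also gives completeness at certain successor cardinals, with no use of condensation.

\begin{thma}
Embeddability of dense linear orders of size $\kappa$ is complete in each of the following cases:
\begin{enumerate}[(1)]
\item $\kappa$ is weakly compact;
\item $\kappa$ is the successor of a singular limit of strongly compact cardinals;
\item $\kappa=\omega_2$ and $\pfa$ holds.
\end{enumerate}
In cases (2) and (3), every analytic quasi-order over $\kappa^\kappa$ also has a $1$-Lipschitz reduction to $\sqc\kappa$.
\end{thma}

Our main result is that the second half has a negative answer.

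\begin{thmb}
Suppose that there is a $\kappa$-Aronszajn tree, and that $\theta>\kappa$ is inaccessible.
Then, in the extension by $\levy$, there is an analytic equivalence relation with no Borel reduction to bi-embeddability of linear orders of size $\kappa$.
In particular, embeddability of linear orders of size $\kappa$ is not complete there.
\end{thmb}

This applies, for instance, to $\kappa=\omega_1$ and to $\kappa=\omega_2$ under $\gch$.

\begin{uremark}
The known models in which the nonstationary ideal is co-analytic \cite{MS93,FWZ15} show that $\sqc S$ need not be complete. No such argument can give Theorem~B, because $\sqsubseteq$ is never co-analytic.
Indeed, order a tree by putting every node before its extensions, and its immediate successors in decreasing order. Then $\kappa$ embeds into this order iff the tree has a cofinal branch.
\end{uremark}

One combinatorial property accounts for both theorems.
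By a \emph{tree} we mean a set $T\s\kappa^{<\kappa}$ closed under initial segments. We say that $T$ is \emph{branchless} iff $[T]:=\{x\in\kappa^\kappa\mid\forall\alpha<\kappa\,(x\restriction\alpha\in T)\}$ is empty.
Fix an increasing continuous sequence $\langle M_\alpha\mid\alpha<\kappa\rangle$ of sets of size ${<}\kappa$ whose union is $H_\kappa$.

\begin{defn}
Let $\delta<\kappa$ be a nonzero limit ordinal. A sequence $b\in\kappa^\delta$ is \emph{slender} iff $b\restriction\beta\in M_\delta$ for all $\beta<\delta$.
For a tree $T$, let $B(T)$ be the set of all $\delta$ for which some slender $b\in\kappa^\delta$ has all of its proper initial segments in $T$.

The \emph{slender tree property}, $\stp(\kappa)$, asserts that $\kappa\setminus B(T)$ is stationary for every branchless tree $T$.
\end{defn}

This is a one-cardinal variant of a principle of Wei\ss\ \cite{Wei12}; see also \cite{LS22}.
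Any two sequences $\langle M_\alpha\mid\alpha<\kappa\rangle$ agree on a club, so the choice is immaterial.
For inaccessible $\kappa$, the property is equivalent to weak compactness.

\begin{thmc}
Suppose that $\theta>\kappa$ is inaccessible. In the extension by $\levy$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\stp(\kappa)$ holds;
\item every analytic quasi-order over $\kappa^\kappa$ has a $1$-Lipschitz reduction to $\sqc\kappa$;
\item $\sqc\kappa$ is complete;
\item embeddability of dense linear orders of size $\kappa$ is complete;
\item every analytic equivalence relation has a Borel reduction to bi-embeddability of linear orders of size $\kappa$.
\end{enumerate}
\end{thmc}

In Section~2, we reduce a set-valued version of $\sqc\kappa$ to embeddability, in $\zfc$.
In Section~3, we show that this version is complete under $\stp(\kappa)$, and prove Theorem~A.
Section~4 contains the core of the paper, which is the implication $(5)\Rightarrow(1)$ of Theorem~C.

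We often use without mention that for any finitary function $F$ on $H_\kappa$, there are club many $\delta$ such that $M_\delta$ is closed under $F$ and $M_\delta\cap\kappa=\delta$.
In particular, for every $x\in\kappa^\kappa$, $x\restriction\delta$ is slender for club many $\delta$.
Note also that a union of fewer than $\kappa$ branchless trees is branchless.

\section{A reduction to dense linear orders}

\begin{defn}
For $X,Y:\kappa\rightarrow\mathcal P(\kappa)$, let $X\preceq Y$ iff $\{\delta<\kappa\mid X(\delta)\nsubseteq Y(\delta)\}$ is nonstationary.
We regard such functions as points of $2^{\kappa\times\kappa}$.
\end{defn}

Every $\sq S$ reduces continuously to $\preceq$. Indeed, map $x$ to the function that agrees with $x$ on $S$ and has value $\emptyset$ elsewhere.

We shall use Baumgartner's orders \cite{Bau76} as colors.
A \emph{signed order} is a set $L\s\kappa^\omega$ ordered by means of a function $\sigma:\kappa^{<\omega}\rightarrow\{+,-\}$, as follows.
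If $y,y'$ first differ at $n$ and $y(n)<y'(n)$, then $y<y'$ when $\sigma(y\restriction n)=+$, and $y'<y$ otherwise.
For each $\gamma\in\kappa\cap\cof(\omega)$, fix an increasing cofinal map $\ell_\gamma:\omega\rightarrow\gamma$.
For $S\s\kappa\cap\cof(\omega)$, let $R(S):=\{\ell_\gamma\mid\gamma\in S\}$, with all signs negative.
Products $L\times\mathbb Q$ are ordered lexicographically.

\begin{lemma}\label{ladders}
Suppose that $S\s\kappa\cap\cof(\omega)$ is stationary, and that $L$ is a signed order all of whose elements have the form $w\cat\ell_\gamma$ with $w\in\kappa^{<\omega}$ and $\gamma\notin S$.
Then $R(S)\not\sqsubseteq L\times\mathbb Q$.
\end{lemma}
\begin{proof}
Suppose not. After shrinking $S$ to make the rational coordinate constant, we have an embedding $e:R(S)\rightarrow L$.
For a large regular $\chi$, pick $N\prec H_\chi$ containing all of these objects, with $\delta:=N\cap\kappa\in S$.
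Let $z:=\ell_\delta$ and $y:=e(z)$. Then $z\notin N$, and so $y\notin N$.

Write $y=w\cat\ell_\gamma$. If all entries of $y$ were below $\delta$, then $\gamma\neq\delta$ would give $\gamma<\delta$ and $y\in N$.
So let $n$ be least with $y(n)\ge\delta$, and let $s:=y\restriction n$, an element of $N$.
Let $Z$ consist of the elements of $L$ that branch off from $s$ on the smaller side, together with all extensions of $s$ in case the sign at $s$ is positive.
Then $Z\in N$ is an initial segment of $L$, and $Z\cap N=\{y'\in L\cap N\mid y'<y\}$.
Therefore $Z':=e^{-1}[Z]\in N$ is an initial segment of $R(S)$, and $Z'\cap N=\{z'\in R(S)\cap N\mid z'<z\}$.

Let $m<\omega$. As $z\restriction m\in N$ and $z\notin N$, the point $z$ is neither the least nor the greatest extension of $z\restriction m$ in $R(S)$.
The position of another point relative to $z$ is determined by a finite initial segment of $z$. So, by elementarity, $z\restriction m$ has extensions in $R(S)\cap N$ on both sides of $z$.
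Hence $z\restriction m$ has extensions both in $Z'$ and in $R(S)\setminus Z'$. As $Z'$ is an initial segment, no other sequence of length $m$ has this property.
Thus $z$ is definable from $Z'$, contradicting $z\notin N$.
\end{proof}

For $\sqc{\kappa\cap\cof(\omega)}$, and under an additional assumption on cardinal arithmetic, a reduction to embeddability appears in \cite{HKM20}.
The next theorem covers all cofinalities at once, including the regular cardinals below $\kappa$.

\begin{thm}\label{reduction}
There is a continuous reduction of $\preceq$ to embeddability of dense linear orders of size $\kappa$.
\end{thm}
\begin{proof}
Partition $\kappa\cap\cof(\omega)$ into stationary sets $S_{\delta,\xi}$, for $\delta,\xi<\kappa$. For $\delta<\kappa$ and $A\s\kappa$, define
\begin{align*}
P(\delta,A)&:=\{\langle\xi\rangle\cat z\mid\xi\in A,\ z\in R(S_{\delta,\xi})\},\\
W_\delta&:=\{\langle\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n,0,\gamma\rangle\cat y\mid n<\omega,\ \beta_m<\alpha_m<\kappa\text{ for all }m,\\
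&\hspace{17em}\delta<\gamma<\kappa,\ y\in P(\gamma,\kappa)\}.
\end{align*}
These are signed orders. The sign is positive at the coordinates $\beta_m$ and negative at all other coordinates.

\begin{claim}\label{reservoir}
\begin{enumerate}[(1)]
\item Neither $P(\delta,A)$ nor $W_\delta$ has an increasing $\kappa$-sequence.
\item For all $\delta<\delta'<\kappa$, we have $W_\delta+\sum_{\delta<\gamma<\delta'}(P(\gamma,\kappa)+W_\gamma)\sqsubseteq W_\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Along an increasing $\kappa$-sequence, each coordinate in turn is eventually constant. Indeed, once the earlier coordinates have stabilized, it is either non-increasing, or non-decreasing and bounded by some $\alpha_m<\kappa$.
As $\cf(\kappa)>\omega$, the sequence itself would be eventually constant.

(2) This is a well-ordered sum of some length $\alpha<\kappa$, and every summand embeds into $W_\delta$. Send the $\beta$-th summand into the copy of $W_\delta$ with prefix $\langle\alpha,\beta\rangle$.
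\end{proof}

Changing $X(0)$ does not affect $\preceq$, so we may assume that $X(0)=\emptyset$ for all $X$ under consideration. Let
$$L_X:=\sum_{\delta<\kappa}\big(P(\delta,X(\delta))+W_\delta\big).$$
With the prefixes $\langle\delta,0\rangle$ and $\langle\delta,1\rangle$ and positive signs on them, $L_X$ is a signed order.
The orders $L_X\times\mathbb Q$ are dense, have no endpoints, and have size $\kappa$.
They are all suborders of one order of size $\kappa$, and membership of a given point depends on at most one coordinate of $X$.
So, by copying $L_X\times\mathbb Q$ onto $\kappa$ along a fixed enumeration of that order, we obtain a continuous map. We check that it is a reduction.

$\br$ Suppose that $X\preceq Y$. Fix a club $C$ with $0\in C$ such that $X(\delta)\s Y(\delta)$ for all $\delta\in C$.
For consecutive points $\delta<\delta'$ of $C$, map $P(\delta,X(\delta))$ into $P(\delta,Y(\delta))$ by inclusion.
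Map the part of $L_X$ that follows it, up to but excluding the $\delta'$-th summand, into $W_\delta$ by Claim~\ref{reservoir}(2).
This shows that $L_X\sqsubseteq L_Y$.

$\br$ Suppose that $e:L_X\times\mathbb Q\rightarrow L_Y\times\mathbb Q$ is an embedding.
For each $\beta<\kappa$, pick a point $z_\beta$ in the $\beta$-th summand of $L_X\times\mathbb Q$.
By Claim~\ref{reservoir}(1), the points $e(z_\beta)$ are cofinal in $L_Y\times\mathbb Q$.
So, for club many $\delta$, $e$ maps the $\delta$-th summand into the summands of index ${\ge}\delta$.
Fix such a $\delta$, and suppose that $\xi\in X(\delta)\setminus Y(\delta)$.
Then $R(S_{\delta,\xi})$ embeds into $L\times\mathbb Q$, where $L$ is the part of $L_Y$ of index ${\ge}\delta$.
Every element of $L$ ends with a sequence $\ell_\gamma$ with $\gamma\notin S_{\delta,\xi}$, contradicting Lemma~\ref{ladders}. Hence $X\preceq Y$.
\end{proof}

\section{Universality from the slender tree property}

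As in \cite{HKM20,FMR20}, we compare an analytic quasi-order with local versions of it.
Our local versions are transitive by definition, so the only statements that have to reflect are those saying that a tree is branchless.

\begin{lemma}\label{local}
Let $Q$ be an analytic quasi-order over $\kappa^\kappa$.
For every nonzero limit $\delta<\kappa$, there is a quasi-order $Q_\delta$ over the slender elements of $\kappa^\delta$, such that for all $x,y\in\kappa^\kappa$:
\begin{enumerate}[(1)]
\item if $x\mathrel Qy$, then $x\restriction\delta\mathrel{Q_\delta}y\restriction\delta$ for club many $\delta$;
\item if not, then there are a branchless tree $T_{x,y}$ and a club $C$ such that every $\delta\in C$ with $x\restriction\delta\mathrel{Q_\delta}y\restriction\delta$ lies in $B(T_{x,y})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a set $T$ of triples of sequences of equal length, closed under restriction, such that $x\mathrel Qy$ iff for some $z\in\kappa^\kappa$ all restrictions of $(x,y,z)$ lie in $T$.
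Let $p\mathrel{Q_\delta}q$ iff there are $n<\omega$ and slender $p_0,\ldots,p_n,z_1,\ldots,z_n\in\kappa^\delta$ such that $p_0=p$, $p_n=q$, and all proper restrictions of each $(p_{m-1},p_m,z_m)$ lie in $T$.
This is a quasi-order, and Clause~(1) is clear.

For Clause~(2), fix a bijection $\pi:\kappa^{<\omega}\leftrightarrow\kappa$.
Consider all tuples $p_0,\ldots,p_n,z_1,\ldots,z_n$ of sequences of a common length ${<}\kappa$ such that $p_0\s x$, $p_n\s y$, and each $(p_{m-1},p_m,z_m)$ is in $T$.
Let $T_{x,y}$ consist of their codes $\beta\mapsto\pi(p_0(\beta),\ldots,z_n(\beta))$.
A cofinal branch through $T_{x,y}$ would give a finite $Q$-chain from $x$ to $y$, so $T_{x,y}$ is branchless.
Let $C$ be a club of $\delta$ for which $M_\delta$ is closed under the coding.
\end{proof}

\begin{thm}\label{positive}
If $\stp(\kappa)$ holds, then every analytic quasi-order over $\kappa^\kappa$ has a continuous reduction to embeddability of dense linear orders of size $\kappa$.
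\end{thm}
\begin{proof}
Let $X_x(\delta):=\{p\mid p\mathrel{Q_\delta}x\restriction\delta\}$ if $x\restriction\delta$ is slender, and $X_x(\delta):=\emptyset$ otherwise.
Once $\kappa^{<\kappa}$ is identified with $\kappa$, the map $x\mapsto X_x$ is continuous into $2^{\kappa\times\kappa}$.
If $x\mathrel Qy$, then $X_x\preceq X_y$ by Lemma~\ref{local}(1) and transitivity.
Otherwise, by Lemma~\ref{local}(2) and $\stp(\kappa)$, $x\restriction\delta\in X_x(\delta)\setminus X_y(\delta)$ for stationarily many $\delta$.
Now apply Theorem~\ref{reduction}.
\end{proof}

\begin{lemma}\label{wc}
If $\kappa$ is weakly compact, then $\stp(\kappa)$ holds. If there is a $\kappa$-Aronszajn tree, then $\stp(\kappa)$ fails.
\end{lemma}
\begin{proof}
Suppose that $\kappa$ is weakly compact, $T$ is branchless, and $C$ is a club. We may assume that $M_\delta=V_\delta$ for all $\delta\in C$.
Being branchless is a $\Pi^1_1$ property over $(V_\kappa,{\in},T)$, so it reflects to some $\delta\in C$. Then $\delta\notin B(T)$.

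If there is a $\kappa$-Aronszajn tree, then there is a branchless tree $T$ whose levels are nonempty and of size ${<}\kappa$.
For club many $\delta$, we have $T\cap\kappa^{<\delta}\s M_\delta$, and then any node on level $\delta$ witnesses that $\delta\in B(T)$.
\end{proof}

To pass from $\preceq$ to $\sqc\kappa$, we use a guessing sequence in the way that \cite{HKM20,FMR20} do.

\begin{defn}
$\dsl$ asserts that there is a sequence $\langle\eta_\delta\mid\delta<\kappa\rangle$ such that, for every $x\in\kappa^\kappa$ and every branchless tree $T$, the set $\{\delta\in\kappa\setminus B(T)\mid\eta_\delta=x\restriction\delta\}$ is stationary.
\end{defn}

\begin{prop}\label{twocolors}
If $\dsl$ holds, then every analytic quasi-order $Q$ over $\kappa^\kappa$ has a $1$-Lipschitz reduction to $\sqc\kappa$.
\end{prop}
\begin{proof}
Define $f:\kappa^\kappa\rightarrow2^\kappa$ by letting $f(x)(\delta):=1$ iff $\eta_\delta\mathrel{Q_\delta}x\restriction\delta$. This map is $1$-Lipschitz.
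If $x\mathrel Qy$, then $f(x)(\delta)\le f(y)(\delta)$ for club many $\delta$.
Otherwise, there are stationarily many $\delta$ such that $\eta_\delta=x\restriction\delta$ is slender and $x\restriction\delta\mathrel{Q_\delta}y\restriction\delta$ fails.
At each of them, $f(x)(\delta)=1$ and $f(y)(\delta)=0$.
\end{proof}

The next lemma is Kunen's argument that $\diamondsuit^-$ implies $\diamondsuit$.

\begin{lemma}\label{kunen}
Suppose that $\kappa=\lambda^+$. Let $S$ be the set of nonzero limit $\delta<\kappa$ such that $\kappa^\delta$ has at most $\lambda$ slender elements.
If $S\setminus B(T)$ is stationary for every branchless tree $T$, then $\dsl$ holds.
\end{lemma}
\begin{proof}
For $\delta\in S$, let $\langle b_{\delta,i}\mid i<\lambda\rangle$ be a list of elements of $\kappa^\delta$ that includes all the slender ones.
Fix maps $\pi_i:\kappa\rightarrow\kappa$ such that $\xi\mapsto\langle\pi_i(\xi)\mid i<\lambda\rangle$ is onto $\kappa^\lambda$.
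Suppose that for no $i<\lambda$ does $\langle\pi_i\circ b_{\delta,i}\mid\delta\in S\rangle$ witness $\dsl$.
Then we can pick $x_i\in\kappa^\kappa$, branchless trees $T_i$ and clubs $C_i$ such that every $\delta\in S\cap C_i$ with $\pi_i\circ b_{\delta,i}=x_i\restriction\delta$ is in $B(T_i)$.
Choose $x$ with $\pi_i\circ x=x_i$ for all $i$.
Pick $\delta\in S\cap\bigcap_iC_i$ outside $B(\bigcup_iT_i)$ such that $x\restriction\delta$ is slender.
Then $x\restriction\delta=b_{\delta,i}$ for some $i$, so $\delta\in B(T_i)$. This is a contradiction.
\end{proof}

\begin{fact}[{\cite{Sol74,Vel92,VW11}}]\label{axioms}
\begin{enumerate}[(1)]
\item If $\lambda$ is a singular limit of strongly compact cardinals, then $2^\lambda=\lambda^+$.
\item $\pfa$ implies $2^{\aleph_1}=\aleph_2$.
\item Assume $\pfa$. For every large enough regular $\chi$, there are stationarily many $N\prec H_\chi$ of size $\aleph_1$ with $\omega_1\s N$ that have the following property.
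Whenever $d\s X\in N$ and $d\cap a\in N$ for every countable $a\in N$, there is $d'\in N$ with $d'\cap N=d\cap N$.
\end{enumerate}
\end{fact}

We now prove Theorem~A.

\begin{proof}[Proof of Theorem~A]
Case (1) follows from Lemma~\ref{wc} and Theorem~\ref{positive}.
In the other two cases, $\kappa^{<\kappa}=\kappa$ by Fact~\ref{axioms}. As $\dsl$ implies $\stp(\kappa)$, it suffices to verify the hypothesis of Lemma~\ref{kunen}.

$\br$ For case (2), we adapt the argument of Magidor and Shelah \cite{MS96}.
Let $\kappa=\lambda^+$ and $\mu:=\cf(\lambda)$. Let $\langle\lambda_i\mid i<\mu\rangle$ be an increasing sequence of strongly compact cardinals with limit $\lambda$ and $\lambda_0>\mu$.
Write each $M_\gamma$ as $\bigcup_{i<\mu}M^i_\gamma$ with $|M^i_\gamma|\le\lambda_i$.
If $\cf(\delta)>\mu$, then every slender element of $\kappa^\delta$ is the union of a subset of a single $M^i_\delta$. As $\lambda$ is a strong limit, it follows that $\delta\in S$.

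Suppose that $T$ is a tree, $C$ is a club, and for each $\delta\in C$ with $\cf(\delta)>\mu$ some $b_\delta$ witnesses that $\delta\in B(T)$. We shall find a cofinal branch through $T$.
Fix an elementary embedding $j:V\rightarrow N$ with critical point $\lambda_0$ such that $\rho:=\sup(j[\kappa])<j(\kappa)$.
Then $\rho\in j(C)$ and $\cf^N(\rho)\ge\kappa>j(\mu)$, so $b:=j(\vec b)_\rho$ is defined.
By slenderness and continuity, for each $\beta<\kappa$ there are $\gamma_\beta<\kappa$ and $i_\beta<\mu$ with $b\restriction j(\beta)\in j(M^{i_\beta}_{\gamma_\beta})$.
Fix $i$ and an unbounded $J\s\kappa$ on which $i_\beta=i$. For $\beta\in J$, list the nonempty set $T\cap\kappa^\beta\cap M^i_{\gamma_\beta}$ as $\{t_{\beta,\zeta}\mid\zeta<\lambda_i\}$.

By elementarity, for all $\beta<\beta'$ in $J$ there is a pair $(\zeta,\zeta')$ with $t_{\beta,\zeta}\s t_{\beta',\zeta'}$.
Take a $\lambda_{i+1}$-complete ultrafilter over $J$ that contains all tails.
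For each $\beta\in J$, one pair works for almost all $\beta'$, and the same pair $(\zeta,\zeta')$ is obtained for unboundedly many $\beta$.
Any two of the corresponding nodes $t_{\beta,\zeta}$ have a common extension, so their union is in $[T]$.

$\br$ For case (3), let $T$ be branchless and let $C$ be a club.
Pick $N$ as in Fact~\ref{axioms}(3) containing $T$, $C$ and $\langle M_\alpha\mid\alpha<\kappa\rangle$. Then $\delta:=N\cap\kappa\in C$ and $M_\delta\s N$.
Let $b\in\kappa^\delta$ be slender. For every countable $a\in N$, there is $\beta<\delta$ with $b\cap a=(b\restriction\beta)\cap a\in N$.
So $b=b'\cap N$ for some $b'\in N$ with $b'\s\kappa\times\kappa$. By elementarity, $b'\in\kappa^\kappa$ and $b=b'\restriction\delta$.
Hence $\delta\in S$.
If all proper initial segments of $b$ were in $T$, elementarity would give $b'\in[T]$. Hence $\delta\notin B(T)$.
\end{proof}

\section{A model in which linear orders are not universal}

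Throughout this section, $\theta>\kappa$ is inaccessible. A notion of forcing is \emph{small} iff it is ${<}\kappa$-closed and of size ${<}\theta$.
We use the following standard facts; see \cite{Cum10}.

\begin{fact}\label{levyfact}
\begin{enumerate}[(1)]
\item A ${<}\kappa$-closed forcing adds no sequences of ground model elements of length ${<}\kappa$, and no cofinal branch through a branchless tree.
In particular, it does not change the relation $\sqsubseteq$ between ground model orders of size $\kappa$.
\item $\levy$ is weakly homogeneous. Every subset of $\kappa$ that it adds lies in a small intermediate extension over which the full extension is again $\levy$-generic.
\item If $\mathbb P$ is small, then $\mathbb P\times\levy$ is forcing equivalent to $\levy$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{genericdiamond}
In the extension by $\levy$, $\stp(\kappa)$ implies $\dsl$.
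\end{lemma}
\begin{proof}
By Fact~\ref{levyfact}(3), we may force with $\mathbb D\times\levy$, where $\mathbb D$ adds a sequence $\vec\eta\in\prod_{\delta<\kappa}\kappa^\delta$ by initial segments.
Suppose that $p$ forces that $\stp(\kappa)$ holds, $\dot x\in\kappa^\kappa$, $\dot T$ is a branchless tree, and $\dot C$ is a club. Let $G$ be generic with $p\in G$.
In $V[G]$, choose a descending sequence $\langle p_\alpha\mid\alpha<\kappa\rangle$ in $G$, starting with $p$ and taking unions at limits.
Make $p_{\alpha+1}$ decide $\dot x\restriction\alpha$, $\dot T\cap M_\alpha$ and $\min(\dot C\setminus\alpha)$, and make its $\mathbb D$-part longer than $\alpha$.

For club many $\delta$, the $\mathbb D$-part of $p_\delta$ has length $\delta$, and $p_\delta$ forces that $\delta\in\dot C$. Pick such a $\delta$ outside $B(T)$.
As $p_\delta$ decides $\dot T\cap M_\delta$, it forces that $\delta\notin B(\dot T)$.
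The condition $p_\delta$ is in $V$, and we may extend it by setting $\eta_\delta:=x\restriction\delta$. By density, $\vec\eta$ witnesses $\dsl$.
\end{proof}

Consider the analytic equivalence relation $E$ over $\mathcal P(\kappa^{<\kappa})\times2$ given by
$$(T,\epsilon)\mathrel E(T',\epsilon')\text{ iff }T=T'\text{ and }(\epsilon=\epsilon'\text{ or }[T]\neq\emptyset).$$
Its domain is a copy of $2^\kappa$, and we may extend it to $\kappa^\kappa$ by equality.

The following is the main result of the paper.

\begin{thm}\label{negative}
In the extension by $\levy$, if $\stp(\kappa)$ fails, then $E$ has no Borel reduction to bi-embeddability of linear orders of size $\kappa$.
\end{thm}

Here is the plan. A reduction assigns to a generic branchless tree $T$ two orders $K$ and $L$, neither of which is universal.
Forcing a branch through $T$ adds an embedding of $K$ into $L$, but it cannot add new cuts to either order.
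This allows us to assemble an embedding from many bounded pieces of the generic one, in an extension in which $T$ is still branchless.

A tree that avoids a generic guess, together with a generic order-preserving map into it, goes back to the canary tree of Mekler and Shelah \cite{MS93}; see also \cite{HK18}.
Claim~\ref{nocuts} is a variation on Silver's splitting argument \cite{Sil71}.

\begin{proof}[Proof of Theorem~\ref{negative}]
Suppose that $f$ is such a reduction, and write $K_T:=f(T,0)$ and $L_T:=f(T,1)$.
Fix in $V$ a $\kappa$-saturated dense linear order $\Lambda=(\kappa,<_\Lambda)$.
It remains saturated in the extension, so all orders of size $\kappa$ into which it embeds are bi-embeddable.
As $f$ is a reduction, there is a set $T_0$ such that, for all $T\neq T_0$, $\Lambda$ embeds into neither $K_T$ nor $L_T$.

By Fact~\ref{levyfact}(2), we may assume that $V$ contains $T_0$, a Borel code for $f$, and a branchless tree $U_0$ together with a club contained in $B(U_0)$.
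Borel codes are evaluated absolutely, so $K_T,L_T\in V[T]$. By Fact~\ref{levyfact}, we have the following.
\begin{enumerate}
\item[$(\star)$] In every small extension of $V$, and for every tree $T\neq T_0$, the order $\Lambda$ embeds into neither $K_T$ nor $L_T$, and $K_T\equiv L_T$ iff $[T]\neq\emptyset$.
\end{enumerate}
We shall find a small extension in which $(\star)$ fails. First, we improve $U_0$.

\begin{claim}\label{clock}
There is a branchless tree $U\neq\emptyset$ such that, for every $u\in U$, there are club many $\delta$ for which $u$ has a slender extension in $U\cap\kappa^\delta$.
\end{claim}
\begin{proof}
Let $U_1$ be the tree of all sequences whose proper initial segments are all in $U_0$. It is branchless, and it has a slender node on club many levels.
After adding $1$ to all values, we may assume that no node of $U_1$ takes the value $0$.
Let $U$ consist of all finite concatenations $u_1\cat\langle0\rangle\cat u_2\cat\cdots\cat\langle0\rangle\cat u_n$ of nodes of $U_1$.
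A cofinal branch through $U$ would have only finitely many zeros, so a tail of it would be in $[U_1]$.
Given $u\in U$, for club many $\delta$ the sequence $u\cat\langle0\rangle\cat b$ is slender and has length $\delta$ whenever $b\in U_1\cap\kappa^\delta$ is slender.
\end{proof}

Next, we introduce the generic tree. A condition in $\mathbb C$ is a function $p$ with domain $\hgt(p)+1$, for some $\hgt(p)<\kappa$.
For each $\gamma\le\hgt(p)$, either $p(\gamma)=\emptyset$, or $\gamma$ is a nonzero limit ordinal and $p(\gamma)\in\kappa^\gamma$. The order is end-extension.
Let
$$T_p:=\{s\in\kappa^{\le\hgt(p)}\mid s\restriction\gamma\neq p(\gamma)\text{ whenever }0<\gamma\le\dom(s)\}.$$
If $\langle p_i\mid i<\nu\rangle$ is strictly descending and $\nu<\kappa$ is a nonzero limit, let
$$\lim_ip_i:=\bigcup_ip_i\cup\{(\delta,\emptyset)\},\quad\text{where }\delta:=\sup_i\hgt(p_i).$$
We write $A$ for the generic function. From now on,
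$$T:=\bigcup\{T_p\mid p\s A\},\quad K:=K_T,\quad L:=L_T.$$
By genericity, $T\neq T_0$. Every one-step extension of a node of $T$ is in $T$.
Also, every $s\in T$ has extensions in $T$ of every length $\beta$ with $\dom(s)<\beta<\kappa$. To get one, let its first new value differ from $A(\gamma)(\dom(s))$ for all $\gamma\le\beta$ for which this is defined.

Call a poset $\mathbb P$ of size ${<}\theta$, equipped with a map $\pi:\mathbb P\rightarrow\mathbb C$, \emph{tame} iff:
\begin{enumerate}[(t1)]
\item $q'<q$ implies $\pi(q')<\pi(q)$;
\item for all $q\in\mathbb P$ and $p\le\pi(q)$, there is $q'\le q$ with $\pi(q')=p$;
\item every strictly descending sequence $\langle q_i\mid i<\nu\rangle$ of nonzero limit length $\nu<\kappa$ has a lower bound $q$ with $\pi(q)=\lim_i\pi(q_i)$.
\end{enumerate}
A tame poset is small, and through $\pi$ it adds a $\mathbb C$-generic function $A$.

\begin{claim}\label{nocuts}
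In an extension by a tame poset, every initial segment of $K$ or of $L$ belongs to $V[A]$.
\end{claim}
\begin{proof}
Suppose that $q^*\in\mathbb P$ forces that $\dot Z$ is an initial segment of, say, $L$ that is not in $V[A]$.

\begin{subclaim}\label{split}
For every $q\le q^*$, there are $l<\kappa$ and $q^0,q^1<q$ such that $\pi(q^0)=\pi(q^1)$, $q^0\Vdash l\notin\dot Z$ and $q^1\Vdash l\in\dot Z$.
\end{subclaim}
\begin{proof}
Suppose not, and force below $q$. By (t2), any two conditions whose projections are initial segments of $A$ have proper extensions with equal projections.
So no two such conditions below $q$ disagree on a statement $l\in\dot Z$.
Hence $Z=\{l\mid\exists q'\le q\,(\pi(q')\s A\ \&\ q'\Vdash l\in\dot Z)\}$, and this set is in $V[A]$.
\end{proof}

We now force an embedding of $\Lambda$ into $L$.
For $\alpha<\kappa$, let $P_\alpha$ be the set of $\beta<\alpha$ such that no $\gamma<\beta$ lies between $\alpha$ and $\beta$ in $\Lambda$.
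Put $\epsilon(\beta,\alpha):=1$ if $\beta<_\Lambda\alpha$, and $\epsilon(\beta,\alpha):=0$ otherwise.
If $\beta\in P_\alpha$, then $P_\beta=P_\alpha\cap\beta$, and $\epsilon(\gamma,\beta)=\epsilon(\gamma,\alpha)$ for all $\gamma<\beta$.

A \emph{run} of length $\nu<\kappa$ consists of sequences $\langle p_\alpha\mid\alpha\le\nu\rangle$ and $\langle(l_\alpha,q^0_\alpha,q^1_\alpha)\mid\alpha<\nu\rangle$ such that:
\begin{itemize}
\item $\langle p_\alpha\mid\alpha\le\nu\rangle$ is strictly descending in $\mathbb C$, $p_0=\pi(q^*)$, and $p_\alpha=\lim_{\beta<\alpha}p_\beta$ for nonzero limit $\alpha$;
\item $\pi(q^0_\alpha)=\pi(q^1_\alpha)=p_{\alpha+1}$, $q^0_\alpha\Vdash l_\alpha\notin\dot Z$ and $q^1_\alpha\Vdash l_\alpha\in\dot Z$;
\item both $q^0_\alpha$ and $q^1_\alpha$ extend $q^*$, and extend $q^{\epsilon(\beta,\alpha)}_\beta$ for all $\beta\in P_\alpha$.
\end{itemize}
The runs, ordered by end-extension, form a small poset.

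Given a run of length $\nu$ and $p\le p_\nu$, we can extend the run by one step with $p_{\nu+1}\le p$.
To see this, note that $\langle q_\beta^{\epsilon(\beta,\nu)}\mid\beta\in P_\nu\rangle$ is strictly descending.
Let $q$ be $q^*$ if this sequence is empty, and its last term if there is one. Otherwise, use (t3) to find a lower bound $q$ with $\pi(q)=p_{\sup(P_\nu)}$.
In all cases $p\le\pi(q)$, so we may apply (t2) and then Subclaim~\ref{split}.
It follows that a generic run has length $\kappa$, and that $A:=\bigcup_\alpha p_\alpha$ is $\mathbb C$-generic.

Suppose that $\beta\in P_\alpha$. If $\beta<_\Lambda\alpha$, then $q^0_\alpha$ forces that $l_\beta\in\dot Z$ and $l_\alpha\notin\dot Z$, and hence that $l_\beta<_Ll_\alpha$.
The last statement concerns only $A$, so by (t2), $p_{\alpha+1}$ forces it in $\mathbb C$.
Likewise, if $\alpha<_\Lambda\beta$, then $q^1_\alpha$ shows that $p_{\alpha+1}$ forces $l_\alpha<_Ll_\beta$.
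Now, given $\alpha<_\Lambda\alpha'$, let $\beta$ be the least ordinal in the interval $[\alpha,\alpha']$ of $\Lambda$.
Then $\beta\in(P_\alpha\cup\{\alpha\})\cap(P_{\alpha'}\cup\{\alpha'\})$, and so $l_\alpha<_Ll_{\alpha'}$.
Thus $\Lambda\sqsubseteq L$ in a small extension, contradicting $(\star)$.
\end{proof}

We have two immediate uses for Claim~\ref{nocuts}.

First, the pairs $(p,r)$ with $p\in\mathbb C$ and $r:\hgt(p)\rightarrow|2^\kappa|$ form a tame dense subset of $\mathbb C\times\Col(\kappa,2^\kappa)$.
So, over the extension of $V$ by $\Col(\kappa,2^\kappa)$, the poset $\mathbb C$ forces that $K$ and $L$ have at most $\kappa$ initial segments.
We replace $V$ by this extension. The statement $(\star)$ and Claims \ref{clock} and \ref{nocuts} remain true.

Second, the pairs $(p,s)$ with $s\in T_p$ of length $\hgt(p)$ form a tame dense subset of $\mathbb C*\dot T$.
So, over $V[A]$, forcing with $T$ adds no initial segments to $K$ or to $L$. It adds a cofinal branch through $T$, so by $(\star)$ it forces that $K\equiv L$.

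Work in $V[A]$. A \emph{ray} in a linear order is a $\kappa$-sequence that is strictly increasing, strictly decreasing, or constant. Constant rays count as increasing.
For an increasing ray $c$ in $K$ and $\delta\le\kappa$, let $K[c,\delta]$ be the initial segment of $K$ generated by $\{c(\beta)\mid\beta<\delta\}$. For a decreasing ray, use the final segment instead.
Two rays are \emph{equivalent} iff they have the same direction and the same $K[\cdot,\kappa]$. We use the same notation for $L$.

Fix lists $\langle c_i\mid i<\kappa\rangle$ and $\langle d_j\mid j<\kappa\rangle$ that represent all equivalence classes of rays in $K$ and in $L$, respectively.
By Claim~\ref{nocuts}, they represent all rays in every tame extension as well.
Indeed, the segment generated by a nonconstant ray there lies in $V[A]$, and it cannot be generated by fewer than $\kappa$ points.

Fix $T$-names $\dot e$, $\dot g$ and $\dot C$ such that the following are forced:
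\begin{itemize}
\item $\dot e:K\rightarrow L$ is an embedding;
\item for all $i<\kappa$, the ray $\dot e\circ c_i$ is equivalent to $d_{\dot g(i)}$;
\item $\dot C$ is a club, and for all $\delta\in\dot C$ and $i<\delta$,
\begin{equation}\tag{$\dagger$}\label{match}
\dot e^{-1}\big[L[d_{\dot g(i)},\delta]\big]=K[c_i,\delta].
\end{equation}
\end{itemize}
Such a club exists because equivalent rays generate the same segment at club many $\delta$. Note that \eqref{match} also holds for $\delta=0$ and $\delta=\kappa$.
Fix three analogous names for an embedding of $L$ into $K$.
Let $D_\beta$ be the dense open set of those $s\in T$ that decide $\dot e(\beta)$, $\dot g(\beta)$, $\min(\dot C\setminus\beta)$, and the three analogous values.

We now define a tree that will index the pieces of our embedding.
For $i<\kappa$, let $\langle I_{i,\zeta}\mid\zeta<\kappa\rangle$ list all sets of the form
$$H\cap K[c_i,\delta]\quad(\delta<\kappa)\qquad\text{or}\qquad H\setminus K[c_i,\kappa],$$
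where $H$ is $\{k\mid k<_Ki\}$ or $\{k\mid i<_Kk\}$. These sets are convex in $K$ and omit the point $i$. Let
$$t_K:=\Big\{\sigma\in\kappa^{<\kappa}\Bigm|\bigcap\nolimits_{i<\dom(\sigma)}I_{i,\sigma(i)}\neq\emptyset\Big\},$$
and define $t_L$ analogously.
For $u\in U$, let $\hat u(\beta):=2\cdot u(\beta)$. Given $\sigma\in\kappa^i$ and nodes $u_j\in U$ for $j<i$, the concatenation
$$\hat u_0\cat\langle2\cdot\sigma(0)+1\rangle\cat\hat u_1\cat\langle2\cdot\sigma(1)+1\rangle\cat\cdots$$
is called a \emph{word of $i$ rounds with record $\sigma$}.
Let $\mathcal W$ be the tree of all $\tau\cat\hat u$, where $u\in U$ and $\tau$ is a word whose record lies in $t_K\cup t_L$.

\begin{claim}\label{branchless}
$\mathcal W$ is branchless in every tame extension.
\end{claim}
\begin{proof}
A cofinal branch through $\mathcal W$ with only boundedly many odd entries would give a cofinal branch through $U$.
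One with $\kappa$ many odd entries would give a cofinal branch through $t_K$ or $t_L$. So suppose that, say, $\sigma\in[t_K]$.

The sets $I_i:=\bigcap_{j<i}I_{j,\sigma(j)}$ are nonempty, convex and decreasing. Their intersection is empty, since $i\notin I_{i+1}$.
So every point of $K$ is eventually below $I_i$ or eventually above $I_i$. Let $Z$ be the initial segment consisting of the points of the first kind.
Either every $I_i$ meets $Z$, or every $I_i$ meets $K\setminus Z$. The two cases are symmetric, so assume the first.

By convexity, $I_i\cap Z$ is a final segment of $Z$.
Any fewer than $\kappa$ points of $Z$ lie below a single $I_i$, and this $I_i$ meets $Z$. So $Z$ has cofinality $\kappa$.
Hence $Z=K[c_i,\kappa]$ for some $i$ such that $c_i$ is strictly increasing.
Now $I_{i,\sigma(i)}\supseteq I_{i+1}$ contains a nonempty final segment of $Z$.
But $I_{i,\sigma(i)}$ is either disjoint from $Z$ or contained in $K[c_i,\delta]$ for some $\delta<\kappa$. This is a contradiction.
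\end{proof}

\begin{claim}\label{map}
There is a tame extension in which $T$ is branchless and there is a $\s$-preserving map $\phi:\mathcal W\rightarrow T$ such that $\phi(\tau)\in D_\beta$ whenever $\beta<\dom(\tau)$.
\end{claim}
\begin{proof}
Return to $V$, and fix $\mathbb C$-names $\dot{\mathcal W}$ and $\dot D_\beta$.
A condition in $\mathbb F$ is a pair $(p,r)$, where $p\in\mathbb C$, and $r$ is a function of size ${<}\kappa$ from a set of sequences of successor length into $T_p$.
For $\tau\in\kappa^{<\kappa}$, write $\bar r(\tau):=\bigcup\{r(\tau')\mid\tau'\in\dom(r),\ \tau'\s\tau\}$. We require:
\begin{enumerate}[(i)]
\item if $\tau\in\dom(r)$, then $p\Vdash\tau\in\dot{\mathcal W}$, and all initial segments of $\tau$ of successor length are in $\dom(r)$;
\item if $\tau=\rho\cat\langle a\rangle\in\dom(r)$, then $r(\tau)\supseteq\bar r(\rho)\cat\langle a\rangle$ and $p\Vdash r(\tau)\in\dot D_{\dom(\rho)}$;
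\item $\bar r(\tau)\in T_p$ for all $\tau\in\kappa^{<\kappa}$.
\end{enumerate}
By (i) and (ii), incomparable elements of $\dom(r)$ have incomparable images.
Let $(p',r')<(p,r)$ iff $p'<p$, $r'\supseteq r$, and $r'(\tau)$ is longer than $\hgt(p)$ for every $\tau\in\dom(r')\setminus\dom(r)$. Let $\pi(p,r):=p$.

Properties (t1) and (t2) are clear. For (t3), let $\langle(p_i,r_i)\mid i<\nu\rangle$ be strictly descending, and put $r:=\bigcup_ir_i$ and $\delta:=\sup_i\hgt(p_i)$.
Only (iii) needs an argument. Let $\tau\in\kappa^{<\kappa}$.
If all initial segments of $\tau$ in $\dom(r)$ belong to a single $\dom(r_i)$, then $\bar r(\tau)\in T_{p_i}$.
Otherwise, by the definition of the order, $\bar r(\tau)$ has length $\delta$, and its proper initial segments lie in $\bigcup_iT_{p_i}$.
As $\lim_ip_i$ has the value $\emptyset$ at $\delta$, the pair $(\lim_ip_i,r)$ is a lower bound. Thus $\mathbb F$ is tame.

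Suppose that $p\Vdash\rho\cat\langle a\rangle\in\dot{\mathcal W}$, that $\rho\cat\langle a\rangle\notin\dom(r)$, and that all initial segments of $\rho$ of successor length are in $\dom(r)$.
Then $p$ forces that $\bar r(\rho)\cat\langle a\rangle\in T$.
So we may find $p'<p$ and an extension $s\in T_{p'}$ of this node, longer than $\hgt(p)$, such that $p'\Vdash s\in\dot D_{\dom(\rho)}$.
Mapping $\rho\cat\langle a\rangle$ to $s$ then gives a stronger condition.
Repeating this and using (t3) at limits, we see that the generic function $r_G$ is defined on all nodes of $\mathcal W$ of successor length.
So $\phi:=\bar r_G\restriction\mathcal W$ is as required.

Suppose now that some condition forces that $\dot b\in[T]$.
In the extension, the set $\{\tau\in\dom(r_G)\mid r_G(\tau)\s b\}$ is a chain in $\mathcal W$. By Claim~\ref{branchless}, it has size ${<}\kappa$.
So there is a condition $(p_0,r_0)$ forcing that $\dot b\in[T]$ and that this chain is contained in $\dom(r_0)$.
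Choose a strictly descending sequence $\langle(p_n,r_n)\mid n<\omega\rangle$ in which $(p_{n+1},r_{n+1})$ decides $\dot b\restriction\hgt(p_n)$.
Let $s$ be the union of the decided values, let $\delta$ be its length, and put
$$p:=\bigcup_np_n\cup\{(\delta,s)\},\qquad r:=\bigcup_nr_n.$$
By the proof of (t3), $(p,r)$ is a lower bound unless $\bar r(\tau)=s$ for some $\tau$.
In that case, there would be $\tau'\in\dom(r)\setminus\dom(r_0)$ with $r(\tau')\s s$.
For large $n$, $(p_n,r_n)$ would then force that $r_G(\tau')\s\dot b$, contrary to the choice of $(p_0,r_0)$.
So $(p,r)$ is a condition, and it forces that $\dot b\restriction\delta=s\notin T$. This is a contradiction.
\end{proof}

Work in the extension given by Claim~\ref{map}. It is small, and $T$ is branchless in it. So the next claim contradicts $(\star)$ and finishes the proof.

\begin{claim}\label{glue}
$K\equiv L$.
\end{claim}
\begin{proof}
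By symmetry, it suffices to embed $K$ into $L$. Below, $\Vdash$ is the forcing relation of $T$ over $V[A]$.
The following is the only use of the slender nodes of $U$.

\begin{subclaim}\label{closure}
Suppose that $\tau\in\mathcal W$ is a word and $u\in U$. For club many $\delta$, there is $v\in U$ extending $u$ such that $\phi(\tau\cat\hat v)\Vdash\delta\in\dot C$.
\end{subclaim}
\begin{proof}
For $w\in U$ and $\beta<\dom(w)$, the node $\phi(\tau\cat\hat w)$ decides $\min(\dot C\setminus\beta)$. Let $F(w)<\kappa$ be the supremum of these values.
For club many $\delta$, we have $F(w)<\delta$ for all $w\in U\cap M_\delta$, and there is a slender $v\in U\cap\kappa^\delta$ extending $u$.
Then $\phi(\tau\cat\hat v)$ forces that $\dot C\cap\delta$ is unbounded in $\delta$.
\end{proof}

A \emph{task of rank $i$} is a triple $(\tau,I,J)$ such that:
\begin{itemize}
\item $\tau$ is a word of $i$ rounds with record $\sigma\in t_K$;
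\item $I$ and $J$ belong to $V[A]$ and are convex subsets of $K$ and $L$, respectively;
\item $\emptyset\neq I\s\bigcap_{j<i}I_{j,\sigma(j)}$;
\item $\phi(\tau)\Vdash\dot e[I]\s J$.
\end{itemize}

\begin{subclaim}\label{step}
Let $(\tau,I,J)$ be a task of rank $i$. We can partition $I$ into nonempty convex pieces $I'$, and assign to each piece a convex set $J'\s J$, so that:
\begin{enumerate}[(1)]
\item if one piece is below another in $K$, then its assigned set is below the other's in $L$;
\item if $i\in I$, then $\{i\}$ is a piece, and its assigned set is a singleton;
\item for every other piece $I'$, there is $\tau'\supseteq\tau$ such that $(\tau',I',J')$ is a task of rank $i+1$.
\end{enumerate}
\end{subclaim}
\begin{proof}
Pick $u\in U$ longer than $i$. Then $\phi(\tau\cat\hat u)$ decides $\dot e(i)$ and $\dot g(i)$, say as $l$ and $j$.
The rays $c_i$ and $d_j$ have the same direction. Write $K_\delta:=K[c_i,\delta]$ and $L_\delta:=L[d_j,\delta]$.

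By Subclaim~\ref{closure}, fix a club $C^*\s\kappa\setminus(i+1)$ and, for each $\alpha\in C^*$, a node $v_\alpha\supseteq u$ of $U$ with $\phi(\tau\cat\hat v_\alpha)\Vdash\alpha\in\dot C$. Let $v_0:=u$.
For each $\alpha\in C^*\cup\{0\}$, apply Subclaim~\ref{closure} to $v_\alpha$.
This gives $\alpha'\in C^*$ above $\alpha$ and a node $w_\alpha\supseteq v_\alpha$ of $U$ with $\phi(\tau\cat\hat w_\alpha)\Vdash\alpha'\in\dot C$.
Let $\Gamma\s C^*\cup\{0\}$ be the club obtained by iterating $\alpha\mapsto\alpha'$ from $0$ and taking suprema at limits. Put $w_\kappa:=u$, and define
\begin{align*}
X_\alpha&:=K_{\alpha'}\setminus K_\alpha,&Y_\alpha&:=L_{\alpha'}\setminus L_\alpha&&(\alpha\in\Gamma),\\
X_\kappa&:=K\setminus K_\kappa,&Y_\kappa&:=L\setminus L_\kappa.
\end{align*}
The sets $X_\alpha$ are convex and partition $K$. The sets $Y_\alpha$ are convex, partition $L$, and are arranged in the same order.
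By \eqref{match},
$$\phi(\tau\cat\hat w_\alpha)\Vdash\dot e[X_\alpha]\s Y_\alpha\quad\text{for all }\alpha\in\Gamma\cup\{\kappa\}.$$

Let $H_0,H_1,H_2$ be the sets of points of $K$ that are below, equal to, and above $i$, respectively. Define $H'_0,H'_1,H'_2\s L$ from $l$ in the same way.
The pieces are the nonempty sets $I':=I\cap X_\alpha\cap H_m$, and to such a piece we assign $J':=J\cap Y_\alpha\cap H'_m$.
Then $\phi(\tau\cat\hat w_\alpha)\Vdash\dot e[I']\s J'$, and Clauses (1) and (2) hold.
If $m\neq1$, then $I'\s I_{i,\zeta}$ for some $\zeta<\kappa$. So $\tau':=\tau\cat\hat w_\alpha\cat\langle2\cdot\zeta+1\rangle$ has its record in $t_K$, and it witnesses Clause~(3).
\end{proof}

By recursion on $i<\kappa$, we define a family of tasks of rank $i$ whose middle components partition the set of ordinals $\kappa\setminus i$.
Start with the task $(\emptyset,K,L)$. At successor stages, apply Subclaim~\ref{step} to every task of the current family.

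At a limit stage $i$, each $k\ge i$ determines a sequence of tasks $(\tau_j,I_j,J_j)$, for $j<i$, with $k\in I_j$. Put
$$\Big(\bigcup\nolimits_{j<i}\tau_j,\ \bigcap\nolimits_{j<i}I_j,\ \bigcap\nolimits_{j<i}J_j\Big)$$
into the family. This is a task of rank $i$. Its record is in $t_K$, as witnessed by $k$.
The two intersections are in $V[A]$, because no sequences of length ${<}\kappa$ have been added. The last requirement holds because $\phi$ is $\s$-preserving.

For $k<\kappa$, let $e^*(k)$ be the point assigned to the piece $\{k\}$ when Subclaim~\ref{step} is applied at rank $k$.
Then $e^*(k)\in J$ for every task $(\tau,I,J)$ of the construction with $k\in I$.
Suppose that $k<_Kk'$. These two points share a task of rank $0$, and they are never first separated at a limit stage.
So, at some rank not exceeding the smaller of the two ordinals, they share a task and are put into different pieces.
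By Clause~(1) of Subclaim~\ref{step}, $e^*(k)<_Le^*(k')$. Thus $e^*$ embeds $K$ into $L$.
\end{proof}

This completes the proof of Theorem~\ref{negative}.
\end{proof}

The two remaining theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~C]
The implication $(1)\Rightarrow(2)$ follows from Lemma~\ref{genericdiamond} and Proposition~\ref{twocolors}, and $(2)\Rightarrow(3)$ is trivial.
Theorem~\ref{reduction} gives $(3)\Rightarrow(4)$.
A reduction of an equivalence relation to $\sqsubseteq$ is also a reduction to $\equiv$, which gives $(4)\Rightarrow(5)$.
Finally, $(5)\Rightarrow(1)$ is Theorem~\ref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Fact~\ref{levyfact}(1), a $\kappa$-Aronszajn tree remains Aronszajn in the extension. Apply Lemma~\ref{wc} and Theorem~\ref{negative}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
Under $\gch$, the completeness of $\sqc\kappa$ can be forced at any regular uncountable $\kappa$ while preserving cofinalities and $\gch$ \cite[Theorem~B]{FMR20}.
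By Theorem~\ref{reduction}, the same is true for embeddability of dense linear orders, including at the successors of cardinals of countable cofinality that were left out in \cite{HKM20}.
Together with Theorem~B, this shows that, relative to an inaccessible cardinal, completeness of embeddability of linear orders of size $\aleph_1$ is independent of $\zfc+\gch$.
In the model of Theorem~B, embeddability of graphs is strictly above embeddability of linear orders, by \cite{CMM20}, just as it is for countable structures.
\end{remark}

\begin{remark}
For inaccessible $\kappa$, Theorem~C and Lemma~\ref{wc} say that, in the L\'evy extension, each of the two quasi-orders is complete iff $\kappa$ is weakly compact.
Both alternatives occur. A cardinal that is not weakly compact stays so, whereas a Laver-indestructible supercompact cardinal \cite{Lav78} remains supercompact.
\end{remark}

We leave two questions open. The first is \cite[Question~11.4]{Mot13}. By Theorem~C, its answer is positive in L\'evy extensions, but our argument needs $\dsl$.

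\begin{question}
Does weak compactness of $\kappa$ alone imply that $\sqc\kappa$ is complete?
\end{question}

The inaccessible cardinal in Theorem~B serves only to absorb the collapse of $2^\kappa$, which lets us list the rays of $K$ and $L$ in order type $\kappa$.

\begin{question}
Can the conclusion of Theorem~B be obtained without an inaccessible cardinal, for instance by adding $\kappa^+$ Cohen subsets of $\kappa$?
\end{question}

\end{document}
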